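\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nS}{\mathcal{S}}
\newcommand{\nF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\bar{1}}

\title{On the classification of self-affine $3$-balls with collinear digit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an expanding $3\times3$ integer matrix with characteristic polynomial $x^3+Ax^2+Bx+C$, and let $T$ be a self-affine tile with $MT=T+\{0,v,\dots,(|C|-1)v\}$. We determine all triples $(A,B,C)$ for which $T$ is homeomorphic to a closed ball. The answer is a list of linear inequalities; nothing is assumed about the signs of the coefficients or the number of neighbors of $T$. The same list describes the tiles whose boundary is a sphere, and all these spheres are tame. A three-parameter family of the balls has $18$ neighbors, which disproves a conjecture of Thuswaldner and Zhang.
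\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context of the paper}
This paper deals with the question of which self-affine tiles in $\R^3$ are topological balls.

Let $M$ be an $n\times n$ integer matrix that is \emph{expanding}, {\it i.e.}, has no eigenvalue in the closed unit disk, and let $\D\subset\Z^n$ have $|\det M|$ elements. Exactly one nonempty compact set $T=T(M,\D)$ satisfies $MT=T+\D$. It is a \emph{self-affine tile} if it has interior points. The digit set is \emph{collinear} if
\[
\D=\{0,v,2v,\dots,(|\det M|-1)v\}
\]
for some $v\in\Z^n$. In the plane it is well understood when such a tile is a disk. Bandt and Wang~\cite{BW} gave a criterion in terms of neighbors. Leung and Lau~\cite{LL} showed that a tile with collinear digit set and characteristic polynomial $x^2+Ax+B$ is a disk if and only if $2|A|\le|B+2|$.

In dimension three the known results are partial. Bandt~\cite{Ba} examined the seven tiles with two digits: one is a cube, and at most two of the others can be balls. Conner and Thuswaldner~\cite{CT} developed a method for recognizing individual tiles as balls and applied it to a twin dragon of Gelbrich. Deng, Liu, and Ngai~\cite{DLN1,DLN2} found balls among tiles with a different kind of digit set. For collinear digit sets and characteristic polynomial $x^3+Ax^2+Bx+C$, Thuswaldner and Zhang proved that a tile with $14$ neighbors has spherical boundary if $1\le A\le B<C$ \cite{TZ1}, and is a ball if moreover $A=1$ \cite[Theorem~1.1]{TZ2}. In \cite{TZ2} they left open the cases with $A\ge2$ or negative coefficients. They also conjectured that a tile with more than $14$ neighbors is a ball only in sporadic cases \cite[Remark~1.4]{TZ2}.

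\subsection{Description of the main results}
We prove the three-dimensional counterpart of the theorem of Leung and Lau.

Let $\Z[M,\D]$ be the lattice spanned by $v,Mv,M^2v$. The set of \emph{neighbors} of $T$ is
\[
\nS=\{\alpha\in\Z[M,\D]\setminus\{0\}\;:\;T\cap(T+\alpha)\neq\emptyset\}.
\]
A ball or sphere in $\R^3$ is \emph{tame} if some homeomorphism of $\R^3$ makes it round. As $-\D$ is a translate of $\D$, the tile $T(-M,\D)$ is a translate of $T(M,\D)$. Passing to $-M$ replaces $(A,B,C)$ by $(-A,B,-C)$, so it is no restriction to take $C>0$.

\begin{theo}\label{thm:ball}
Let $T=T(M,\D)$ be a $3$-dimensional self-affine tile with collinear digit set, and let $\chi(x)=x^3+Ax^2+Bx+C$, $C>0$, be the characteristic polynomial of $M$. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is a tame $3$-ball.
\item[(ii)] $T$ is homeomorphic to a closed $3$-ball.
\item[(iii)] $\partial T$ is homeomorphic to a $2$-sphere.
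\item[(iv)] One of the following four conditions holds.
\begin{itemize}
\item[(I)] Either $A<0$ or $A=0\le B$; either $|B+1|\ge|A|$ or $B=-1$; and $C\ge2(|A|+|B+1|)$.
\item[(II)] $1\le A<B$ and $C\ge2(B-A+1)$. If $B\le2A-2$, then also $C\ge A+B-2$.
\item[(III)] $A\ge1$, $B=1$, and $C\ge2A$.
\item[(IV)] $A\ge0\ge B$ and $C\ge\max\{2A,\,|B|+1,\,2(|B|-A-1)\}$. If $|B|\le2A+1$, then also $C\ge A+|B|+2$. If $A\ge2|B|+3$, then also $C\ge2A+|B|+1$.
\end{itemize}
\end{itemize}
\end{theo}

\begin{remark}
Theorem~1.1 of \cite{TZ2} corresponds to the case $A=1$ of (II). For $C=2$ the list consists of $x^3+2$, $x^3-x^2-x+2$, and $x^3+x^2+x+2$. So both candidates of Bandt~\cite{Ba} are balls.
\end{remark}

The second result counts the neighbors of these balls.

\begin{theo}\label{thm:nb}
Let $T$ satisfy the conditions of Theorem~\ref{thm:ball}. Then $T$ has $26$ neighbors if $A=B=0$, it has $20$ if $|B|=A\ge1$, it has $18$ if $|B|<A$ or $A\le B=-1$, and it has $14$ in all other cases.
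\end{theo}

\begin{remark}
Every triple with $-A<B\le0$ and $C>3A$ belongs to an expanding matrix and gives a ball with $18$ neighbors. For large $C$ these triples form a positive proportion of all expanding ones. Thus the conjecture of \cite{TZ2} is false. In the range $1\le A\le B<C$, the balls with more than $14$ neighbors are exactly the tiles with $A=B=1$.
\end{remark}

Several tools are taken from earlier work. Our coordinates are those used for shift radix systems~\cite{SRS}, and Lemma~\ref{lem:graph}(4) is a form of the algorithm of Scheicher and Thuswaldner~\cite{ST}. The inequalities in (II) were found in~\cite{TZ1}. The idea of comparing $T$ with a polyhedral model through a limit map, and of then applying a local criterion for tameness, is due to Conner and Thuswaldner~\cite{CT}. Three further ingredients are needed to treat all coefficients at once: a linking argument that bounds the neighbors of a ball, a comparison with a model whose neighbors may differ from those of $T$, and a way of cutting up curves on a hexagonal prism.

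\subsection{Outline of the paper}
Section~\ref{sec:2} introduces a normal form, the neighbor graph, and the model. Section~\ref{sec:3} translates (iv) into a statement about neighbors and describes how the tiles meet. In Section~\ref{sec:4} we deduce (iv) from (iii). In Section~\ref{sec:5} we deduce (i) from (iv) and complete both proofs.

\section{Neighbors of self-affine tiles and a tiling by prisms}\label{sec:2}

We choose coordinates in Section~\ref{sec:normal}, describe the neighbors by integer sequences in Section~\ref{sec:graph}, and define the model in Section~\ref{sec:model}. Vectors are often written as words with $\m=-1$; for instance, $1\m0=(1,-1,0)$. We put $e=001$.

\subsection{A normal form}\label{sec:normal}
Since $T$ has interior points, $v,Mv,M^2v$ is a basis of $\R^3$. Hence $\chi$ determines $T$ and its lattice up to a linear map. Put
\[
q=C,\qquad a=-A,\qquad b=|B|,\qquad f(z)=bz_1+az_2+\eps z_3 ,
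\]
where $\eps$ is the sign of $B$. If $B=0$, let $\eps=1$ for $A\le0$ and $\eps=-1$ for $A>0$. We may assume that
\[
Mz=\big(z_2,\,z_3,\,\eps(qz_1-bz_2-az_3)\big),\qquad \D=\{\eps de\;:\;0\le d<q\},
\]
because this matrix has characteristic polynomial $\chi(x)$ if $\eps=-1$ and $-\chi(-x)$ if $\eps=1$. Now $\Z[M,\D]=\Z^3$, and each $\gamma\in\Z^3$ lies in $M\beta+\D$ for exactly one $\beta\in\Z^3$, namely
\[
\pi(\gamma)=\big(\lfloor f(\gamma)/q\rfloor,\gamma_1,\gamma_2\big).
\]

The set $T$ is the closure of its interior~\cite{LW1}, and its $\Z^3$-translates tile $\R^3$. Indeed, by Lagarias and Wang~\cite{LW2}, a complete residue system with $\Z[M,\D]=\Z^3$ can fail to give this tiling only if it has quasi-product form. In that case two distinct digits differ by a vector in a proper $M$-invariant subspace, which is impossible here.

Put $S(x)=\{\beta\in\Z^3:x\in T+\beta\}$ and $\D_k=\pi^{-k}(0)$. For $D\subset\Z^3$ let $U_D=\{x:S(x)\subset D\}$ be the interior of $T+D$. Then
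\[
M(T+D)=T+\pi^{-1}(D),\qquad S(x)=\pi(S(Mx)).
\]

If $A=B=0$, then $T=[0,1]^3$ and both theorems hold. \emph{We exclude this case from now on.} We call $T$ \emph{positive} if $a>0$, or $a=0$ and $\eps=1$; otherwise we call it \emph{negative}. Condition (I) concerns positive tiles, and (II)--(IV) concern negative ones. A positive tile with $\eps=-1$ has $a,b\ge1$, and a negative tile with $\eps=1$ has $A,b\ge1$.

Since $M$ is expanding, the Schur--Cohn conditions $|B+1|<C+A$ and $|B-AC|<C^2-1$ hold. They imply $a+b+\eps<q$ and, for negative tiles,
\begin{equation}\label{eq:exp}
\begin{aligned}
\eps=-1:&\quad A\le q-1,\quad b\le q+A,\quad b\le q-2\text{ if }A=q-1;\\
\eps=1:&\quad A\le q+1,\quad b\le q+A-2,\quad b\ge2\text{ if }A=q,\quad b\ge q+2\text{ if }A=q+1.
\end{aligned}
\end{equation}

\subsection{The neighbor graph}\label{sec:graph}
For $\alpha,\alpha'\in\Z^3$ write $\alpha\to\alpha'$ if $\alpha'=(c,\alpha_1,\alpha_2)$ with $|qc-f(\alpha)|<q$. Equivalently, $\alpha'=\pi(\beta+\alpha)-\pi(\beta)$ for some $\beta$. This is the usual neighbor graph, extended to $\Z^3$ and with its arrows reversed. A set $R$ is \emph{stable} if all successors of its elements lie in $R\cup\{0\}$. A \emph{solution} is a bounded integer sequence $(z_k)_{k\ge0}$ with
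\begin{equation}\label{eq:sol}
|qz_k-f(z_{k+1},z_{k+2},z_{k+3})|<q\qquad(k\ge0).
\end{equation}
Its \emph{windows} are the vectors $(z_k,z_{k+1},z_{k+2})$.

\begin{lem}\label{lem:graph}
\begin{itemize}
\item[(1)] $\nS$ is stable, and $\nS\cup\{0\}$ is the set of windows of solutions.
\item[(2)] A stable set $R=-R$ with a nonzero element contains $100$.
\item[(3)] For each $r$ and all large $k$, the map $\pi^k$ sends every set of diameter at most $r$ into some $S(x)$.
\item[(4)] Let $R=-R$ be a finite stable set generating $\Z^3$. If $\nS\not\subset R$, there are periodic solutions $z',z''$ with windows in $R$ such that $z'+z''$ is a solution with no window in $R\cup\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The identity $S(x)=\pi(S(Mx))$ gives stability and shows that every neighbor has a predecessor in $\nS$. Conversely, a window of a solution lies in $\sum_{k\ge1}M^{-k}(\D-\D)=T-T$.

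(2) For large $k$ the set $\D_k$ contains a translate of $\{0,\alpha\}$. So there is a walk from any $\alpha\ne0$ to $0$. Its last nonzero node is $je$ with $0<|j|<q$, which has one of $\pm100$ as a successor.

(3) By compactness and periodicity, the tiles meeting a sufficiently small set have a common point.

(4) The map $\pi$ does not increase the word metric defined by $R$. If some $\pi^k$ shortened every distance equal to $2$, iteration and (1) would give $\nS\subset R$. Hence there are paths of length $2$ whose ends keep their distance for arbitrarily many steps. Along such an orbit the pair of edge vectors repeats, and this yields $z'$ and $z''$.
\end{proof}

We shall also follow finite sets $E$ under $\pi$. If $\max_Ef-\min_Ef\le q$, then, up to translations, $\pi$ acts on each translate of $E$ as one of the maps
\[
\pi_c(z)=(1,z_1,z_2)\ \text{ if }f(z)\ge c,\qquad \pi_c(z)=(0,z_1,z_2)\ \text{ if }f(z)<c .
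\]
We call $c$ \emph{proper} if $\min_Ef<c\le\max_Ef$. The residues of $f(\beta),\dots,f(\pi^{k-1}\beta)$ modulo $q$ and the point $\pi^k\beta$ can be prescribed arbitrarily. Hence every finite sequence of proper steps occurs for a suitable translate.

\subsection{The model}\label{sec:model}
Put
\[
\nS^+=\pm\{100,010,001,110,011,111,101\},\qquad \nS^-=\pm\{100,010,001,110,011,111,10\m\}.
\]
We write $\nS^\pm$ for $\nS^+$ if $T$ is positive and for $\nS^-$ if $T$ is negative. Let $K$ be the simplicial complex on $\Z^3$ whose simplices are the sets with all nonzero differences in $\nS^\pm$. Define $K'$ in the same way from the set $\nS'$ obtained from $\nS^-$ by replacing $\pm111$ with $\pm\m11$. The subcomplex of $K$ induced on a set $D$ is denoted by $K[D]$.

Let $\Theta$ be a convex hexagon that tiles $\R^2$ by $\Z^2$ with neighbors $\pm(1,0),\pm(0,1),\pm(1,1)$. Put
\[
X=\{y\;:\;(y_1,y_2)\in\Theta,\ 0\le y_3+\mu y_1+\nu y_2\le1\},
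\]
where $(\mu,\nu)=(-\frac13,-\frac13)$ if $T$ is positive and $(\mu,\nu)=(\frac13,-\frac23)$ if $T$ is negative. The sets $X+\beta$ tile $\R^3$, and so do the \emph{stacks} $X+\pi^{-1}(\beta)$. With $y_3+\mu y_1+\nu y_2$ as height, both tilings consist of upright hexagonal prisms, and adjacent columns are never cut at the same height. Therefore, in both tilings:
\begin{itemize}
\item each prism meets $14$ others, and prisms that meet pairwise have a common point;
\item a nonempty intersection of $j$ prisms is a convex polytope of dimension $4-j$, and these polytopes form a regular cell complex;
\item every union of prisms is a polyhedral $3$-manifold with boundary.
\end{itemize}
The nerve of the tiling by the sets $X+\beta$ is $K$.

\begin{lem}\label{lem:stack}
Suppose that $|f|\le q$ on $\nS^\pm$, which is always true for positive tiles. Then the nerve of the stacks is $K$ or $K'$. If $T$ is positive or $b>A$, then the nerve is $K$, the set $\nS^\pm$ is stable and contained in $\nS$, and all $K[\D_k]$ are connected.
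\end{lem}

\begin{proof}
Two distinct stacks meet if and only if their indices differ by a successor of an element of $\nS^\pm$. So there are exactly $14$ nonzero successors, and it suffices to show that they all lie in $\nS^\pm$ or all lie in $\nS'$. The successors of $e$ are $0$ and one of $\pm100$. If $T$ is positive, then $0\le f\le q$ on the other elements of $\{0,1\}^3$, so their successors lie in $\{0,1\}^3$.

If $T$ is negative, the successors of $100$ and $10\m$ are among $010,110$, and those of $010$ and $011$ are among $001,\m01$. The numbers $f(110)=b-A$ and $f(111)=b-A+\eps$ are both nonnegative or both nonpositive. Accordingly, the remaining successors are among $011,111$ or among $011,\m11$. For $b>A$ the first alternative holds.

If the nerve is $K$, every edge of $K$ is the $\pi$-image of an edge. Together with Lemma~\ref{lem:graph}(1) this gives the last assertions.
\end{proof}

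\section{Types of intersections}\label{sec:3}

Call $T$ \emph{narrow} if $\nS\subset\{0,\pm1\}^3$, and \emph{twisted} if
\[
0<|B+1|<-A\qquad\text{or}\qquad 2\le B\le A .
\]
Section~\ref{sec:special} describes the sets $S(x)$ for narrow tiles. Section~\ref{sec:ineq} shows that (iv) holds exactly for the tiles that are narrow and not twisted. Section~\ref{sec:trace} examines how the sets $\D_k$ meet the sets $S(x)$ in this case.

\subsection{Intersections of narrow tiles}\label{sec:special}
Consider the centrally symmetric sets
\[
\Pi=\{000,010,111,101\},\quad \Sigma=\{000,010,011,001\},\quad O=\{000,100,110,111,011,001\}.
\]
The following table defines four types of tiles, a set $R$, and the \emph{special sets}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}
\hline
Type & Condition & $R$ & Special sets\\ \hline
P1 & positive, $a\le b+\eps$ & $\nS^+$ & none\\
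P2 & positive, $a>b+\eps$ & $\nS^+\cup\pm\{1\m1,01\m\}$ & translates of $\Pi,\Sigma$\\
N1 & negative, $b>A$ & $\nS^-$ & none\\
N2 & negative, $b\le A$ & $\nS^-\cup\pm\{11\m,1\m\m,01\m\}$ & translates of $O,\Sigma$\\ \hline
\end{tabular}
\end{center}
In a special set all non-antipodal pairs and exactly one antipodal pair are edges of $K$. The other antipodal pairs are called \emph{long}. Each pair with difference in $R\setminus\nS^\pm$ is a long pair of exactly one special set.

\begin{lem}\label{lem:small}
A solution with entries in $\{0,\pm1\}$ has all its windows in $R\cup\{0\}$. If $|f|\le q$ on $R$, then $R$ is stable.
\end{lem}

\begin{proof}
A nonzero entry $z_k$ has the sign of $f(z_{k+1},z_{k+2},z_{k+3})$.

Let $T$ be positive, and suppose that the first window contains both signs. As $\nS^+$ is stable, all windows do. Let $k\ge2$. If $z_k=0$, then $(z_{k-2},\dots,z_{k+2})=\pm(1,-1,0,1,-1)$, which requires $a<\eps$ and $b<\eps$. If $z_k=z_{k+1}$, then $(z_{k-1},\dots,z_{k+2})=\pm(-1,1,1,-1)$, which requires $a+b<\eps$. Both are impossible. So the sequence alternates from $z_2$ on, $f(1\m1)=b+\eps-a<0$, and the type is P2. In this type the successors of $1\m1$ in $\{0,\pm1\}^3$ are among $\m1\m,01\m$, and those of $01\m$ are among $101,001$. Both assertions follow.

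Let $T$ be negative. A window $101$ requires $f(0,1,z)>0$, hence $A=0$ and $z=-1$. In type N1 we have $f(-1,z,z')\le0$ for $|z|,|z'|\le1$. So consecutive entries never have opposite signs, $101$ cannot occur, and only $\nS^-\cup\{0\}$ remains. In type N2 we have $A\ge1$, which excludes $101$ and $1\m1$. A window $1\m0$ requires $f(-1,0,z)>0$, hence $b=0$ and $z=\eps=-1$; but $\m0\m$ is excluded. Only $R\cup\{0\}$ remains. The same computations give stability.
\end{proof}

A tile of type P2 that is not twisted has $B=-1$. Then $f$ takes the values $0,a,a,0$ on $\Pi$, and
\begin{equation}\label{eq:Pi}
\text{$\pi$ maps each translate of $\Pi$ onto a translate of $\Pi$ or $\Sigma$, preserving antipodal pairs.}
\end{equation}

\begin{lem}\label{lem:nerve}
Let $T$ be narrow. If $S(x)$ contains a long pair of a special set $E$, then $S(x)\subset E$, except possibly when $T$ is twisted of type P2 and $E$ is a translate of $\Sigma$. In particular, if $T$ is not twisted, each $S(x)$ is a simplex of $K$ or lies in a special set.
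\end{lem}

\begin{proof}
The set $S(x)$ lies in a translate of $\{0,1\}^3$, and its nonzero differences are in $R$. In type P2 the only predecessor in $R$ of $\m1\m$ and of $01\m$ is $1\m1$. In type N2 the only predecessor in $R$ of $11\m$ and of $01\m$ is $1\m\m$. Let $\alpha,\alpha'$ be either of these two pairs of vectors, or its negative. Lifting to $S(Mx)$ shows that $S(x)$ contains no triple $\beta,\beta+\alpha,\beta+\alpha'$. Call such triples forbidden.

Suppose that $S(x)$ contains the long pair $\{010,101\}$ of $\Pi$. Then $100$ and $011$ are excluded since $1\m0\notin R$, while $001$ and $110$ would give forbidden triples. For the long pair $\{100,011\}$ of $O$, the points $010$ and $101$ are excluded since $1\m0\notin R$. For $\{110,001\}$ they would give forbidden triples.

Finally let $\{001,010\}\subset S(x)$. In type N2, a point of $S(x)$ with first coordinate $1$ differs from $010$ by an element of $R$. So it is $110$, which gives a forbidden triple. The first coordinate $-1$ is symmetric. In type P2, the set $S(Mx)$ contains a long pair of a translate of $\Pi$, hence lies in it, and \eqref{eq:Pi} applies.
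\end{proof}

\subsection{The inequalities}\label{sec:ineq}

\begin{prop}\label{prop:ineq}
Condition \textup{(iv)} holds if and only if $T$ is narrow and not twisted.
\end{prop}

\begin{proof}
No twisted tile satisfies (iv). So assume that $T$ is not twisted.

\emph{Let $T$ be narrow.} Then $|f|\le q$ on $\nS$ by stability, and $b\le q$ because $100\in\nS$. The constant sequence $2$ is not a solution, so
\begin{equation}\label{eq:const}
q\ge2(a+b+\eps).
\end{equation}
For positive tiles this gives (I). Let $T$ be negative. If $\eps=1$, then $b>A$ or $b=1$. If $\eps=-1$, then $b<q$, because $b=q$ would give $100\to110\to111\to011\to\m01$ with $f(\m01)=-q-1$. In all cases $A<q$, by $b\le q$ and \eqref{eq:exp}. If one of the remaining inequalities in (iv) fails, substitution into \eqref{eq:sol} shows that the periodic sequence in the following table is a solution. This contradicts narrowness.
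\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|l|l|l|}
\hline
$\eps$ & Range & Failure & Period\\ \hline
$1$ & $A<b\le2A-2$ & $q<A+b-2$ & $2,1,-1,-2,-1,1$\\
$1$ & $b=1$ & $q<2A$ & $2,0,-2,0$\\
$-1$ & $b=2A+1$ & $q<A+b+2$ & $2,2,1,-1,-2,-2,-1,1$\\
$-1$ & $A/2\le b\le2A$ & $q<A+b+2$ & $2,1,-1,-2,-1,1$\\
$-1$ & $b<A/2$ & $q<A+b+2$ & $2,1,-1,-2,0$\\
$-1$ & $q\ge A+b+2$ & $q<2A$ & $2,0,-2,0$\\
$-1$ & $A\ge2b+3$ & $q<2A+b+1$ & $2,1,-2,-1$\\ \hline
\end{tabular}
\end{center}

\emph{Conversely, assume \textup{(iv)}.} Condition (II) implies $B<C$. By \cite[Theorem~1.4]{TZ1}, a tile with $1\le A\le B<C$ has $14$ neighbors if and only if (II) holds. So in this case $\nS=\nS^-$ by Lemma~\ref{lem:stack}.

Each of the other three conditions implies \eqref{eq:const} and $|f|\le q$ on $R$. Suppose that $T$ is not narrow. Lemmas~\ref{lem:graph}(4) and~\ref{lem:small} give a periodic solution $z=z'+z''$ with an entry $\pm2$, whose summands are periodic solutions with windows in $R$. It is not constant, by \eqref{eq:const}. After a shift and a change of sign, $z_0=2$, and so
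\begin{equation}\label{eq:two}
f(z_1,z_2,z_3)=f(z'_1,z'_2,z'_3)+f(z''_1,z''_2,z''_3)>q .
\end{equation}
Whatever we deduce from $z_0=2$ applies to every entry $\pm2$. ``The two windows'' are the two in the middle of \eqref{eq:two}.

\emph{Case \textup{(I)}, $B\ne-1$.} If $\eps=1$, then \eqref{eq:two} contradicts \eqref{eq:const}. If $\eps=-1$, then $a<b$ and $f\le a+b$ on $R$. So both windows have $f\ge a+b-1>a$ and therefore begin with $1$. Hence $z_1=2$ and $z$ is constant, a contradiction.

\emph{Case \textup{(I)}, $B=-1$.} The vectors $\pm01\m$ lie on no cycle, as their successors are in $\nS^+$. So one window is $110$ and the other has $f\ge a$. Either $z_2=2$ and $z_1>z_3$, or else $a=1$ and $(z_1,z_2,z_3)\in\{210,11\m\}$. In particular $z_0=2$ implies $z_2\ge1$. Applied to $z_1$, this excludes $210$. For $11\m$, the entry $z_1=1$ requires $z_4<0$, and then $f(z_3,z_4,z_5)\le0$ contradicts $z_2=1$. Thus $z_1>z_3>z_5>\cdots$, which is absurd.

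\emph{Case \textup{(III)}.} One window is $0\m1$ and the other has $f\ge A$. If $A=1$, then $\nS^-$ is stable and $0\m1$ lies on no cycle. If $A\ge2$, we get $z_2=-2$ and $z_1+z_3\ge1$. So $(-1)^jz_{2j+1}$ is strictly decreasing, which is absurd.

\emph{Case \textup{(IV)}, $b>A$.} We may assume $z_1\ne2$. Both windows have $f>0$. Such a window begins with $1$ and has $f\le b+1$, or is one of $0\m0,0\m\m,00\m$ and has $f\le A+1$. So $q<A+b+2$, whence $b\ge2A+2$ and $z_1=1$. If $z_2=-1$, then $f(z_2,z_3,z_4)\le0$ contradicts $z_1=1$. If $z_2=1$, then $z_3\ge-1$ and \eqref{eq:two} fails. Hence $z_2=0$, $z_3=-2$, and $q=b+1$. Thus each maximal run of entries $\pm2$ is followed by $\pm(1,0,-2)$. Next, $z_2=0$ requires $Az_4+z_5\le-b$, so $b=2A+2$ and $z_5=-2$. The run containing $z_3$ cannot end at $z_3$, so it has length at least $3$. Its third last entry requires $f(221)>q$. But $f(221)=b+1=q$.

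\emph{Case \textup{(IV)}, $b\le A$.} Here $q\ge\max\{2A,A+b+2\}$. Suppose that $z_2\ne-2$. Then \eqref{eq:two} forces $z_1=2$, $z_2=-1$, and $b\ge1$. Applying this to $z_1$ gives $z_3=-2$ and $2A-b-z_4>q$. So $z_4=-2$, $b=1$, and $A\ge3$, and then $f(z_3,z_4,z_5)>0$ contradicts $z_2=-1$. Therefore $z_{2j}=2(-1)^j$. For $y_j=(-1)^jz_{2j+1}$ we obtain
\[
by_j+2A+y_{j+1}>q,\qquad |qy_j-(Ay_{j+1}-2b-2)|<q .
\]
By the second inequality all $y_j\le1$, and by the first some $y_j=1$. The second then gives $y_{j+1}=1$ and $A\ge2b+3$, and the first gives $q<2A+b+1$. This contradicts (IV).
\end{proof}

\subsection{Traces on special sets}\label{sec:trace}

\begin{lem}\label{lem:trace}
Assume \textup{(iv)}. Let $E$ be special and let $D$ be $\D_k$ or its complement. If $D\cap E$ is invariant under the antipodal map of $E$, it is empty or equal to $E$. Consequently, if $D\cap E\neq\emptyset$, then $K[D\cap E]$ is a cone, and so is $K'[D\cap E]$ when $E$ is a translate of $O$.
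\end{lem}

\begin{proof}
A point of $D\cap E$ whose antipode is not in $D$ is a cone point. If $E\subset D$, then so is an end of the antipodal pair that is an edge. It remains to prove the first assertion for $D=\D_k$. We use induction on $k$, the case $k=0$ being trivial, and suppress translations.

Since $0<|a|<q$, the map $\pi$ identifies $000$ with $001$, or $010$ with $011$. This settles $\Sigma$. For $\Pi$ use \eqref{eq:Pi}. Give $\Sigma$ and $O$ the cyclic orders in which they were listed. We have just seen that $\D_k$ meets $\Sigma$ in an arc, possibly empty or full.

In case (IV) we show that $\D_k$ also meets $O$ in an arc. Call its points $h_0,\dots,h_5$. Their $f$-values are $0$, $b$, $b-A$, $b-A-1$, $-A-1$, $-1$. A proper $\pi_c$ sends $h_1$ to $h_2$ and $h_4$ to $h_5$. It sends $(h_2,h_3)$ to $(h_3,h_3)$, $(h_3,h_4)$, or $(h_4,h_4)$, and $(h_5,h_0)$ to $(h_0,h_0)$, $(h_0,h_1)$, or $(h_1,h_1)$. An improper one maps $O$ onto $\Sigma$. All these maps weakly preserve the cyclic order, so preimages of arcs are arcs.

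In case (III) call $(100,110,011,001)$ the equator and $000,111$ the poles. The values of $f$ on the equator are $1,1-A,1-A,1$. So a proper $\pi_c$ rotates the equator, and an improper one maps it onto $\Sigma$ in cyclic order. Hence $\D_k$ meets the equator in an arc, and a nontrivial invariant trace on $O$ must be the equator or the pair of poles. But $\pi_c$ either identifies a pole with a point of the equator, or fixes both poles and rotates the equator. So such a trace of $\D_k$ would give one of $\D_{k-1}$.
\end{proof}

\section{Tiles whose boundary is a sphere}\label{sec:4}

In this section $\partial T$ is a $2$-sphere. After two lemmas in Section~\ref{sec:link}, we show in Section~\ref{sec:narrow} that $T$ is narrow and in Section~\ref{sec:twist} that it is not twisted. We use the following classical facts (see~\cite{Wi2}). The set $T$ is a Peano continuum, and its interior and exterior are connected and uniformly locally connected. By Alexander duality, $H_1(T^\circ)=0$ and $\check H^1(T)=\check H^1(\mathbb S^3\setminus T^\circ)=0$.

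\subsection{A linking argument}\label{sec:link}
Let $\nF$ be the set of $\alpha\ne0$ such that $S(x)=\{0,\alpha\}$ for some $x$. It is symmetric and stable.

\begin{lem}\label{lem:face}
We have $100\in\nF$. For all $x$ and $\beta$, any two points of $S(x)\setminus\{\beta\}$ are joined within this set by a path with steps in $\nF$.
\end{lem}

\begin{proof}
Each nonempty open subset of $\partial T$ contains an open disk lying in $\partial T+\alpha$ for some $\alpha\ne0$. By invariance of domain the two spheres coincide near a point $y$ of this disk. So a path near $y$ in the exterior of $T$ that starts in $T^\circ+\alpha$ stays there. By uniform local connectedness, $S(y)=\{0,\alpha\}$. Hence $\nF\ne\emptyset$, and $100\in\nF$ by Lemma~\ref{lem:graph}(2).

It also follows that the closed set $\{y:|S(y)|\ge3\}$ has dimension at most $1$, so it separates no connected open set~\cite{HW}. Thus the indices of the tiles meeting a connected open set are connected by steps in $\nF$. By uniform local connectedness, one component of $U_{S(x)}\setminus(T+\beta)$ meets all tiles indexed by $S(x)\setminus\{\beta\}$, and the claim follows.
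\end{proof}

\begin{lem}\label{lem:slab}
Let $\ell:\Z^3\to\Z$ be linear and onto, and let $D\subset\ker\ell$ satisfy $H_1(U_D)=0$. Suppose that $D$ contains a translate of $\{0,e,\alpha,\alpha+e\}$, where $e,\alpha\in\nF$ are linearly independent. Then $|\ell|\le1$ on $\nS$.
\end{lem}

\begin{proof}
Fix $p\in T^\circ$. Choose paths $\omega$ in $U_{\{0,e\}}$ from $p$ to $p+e$ and $\omega'$ in $U_{\{0,\alpha\}}$ from $p$ to $p+\alpha$. Two translates of each form a loop around the parallelogram. All its translates by $\ker\ell$ are null-homologous in $U_{\ker\ell}$. Summing them gives a loop $\Gamma_n$ that is null-homologous in $U_{\ker\ell}$ and follows the boundary of $\{se+t\alpha:|s|,|t|\le n\}$ at a distance bounded independently of $n$.

Suppose that $\gamma\in\nS$ has $|\ell(\gamma)|\ge2$, and choose $\beta$ with $\ell(\beta)=1$. The tiles $T+\beta+j\gamma$, $j\in\Z$, miss $U_{\ker\ell}$. Their union contains a $\gamma$-periodic path, which closes up at $\infty$. For large $n$ its linking number with $\Gamma_n$ is $\pm1$, a contradiction.
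\end{proof}

\subsection{The tile is narrow}\label{sec:narrow}

\begin{prop}\label{prop:narrow}
If $\partial T$ is a $2$-sphere, then $T$ is narrow.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem:graph}(1), neither the first nor the second coordinate is then bounded by $1$ on $\nS$.

\emph{Step 1: reduction to four families.} Suppose that $\alpha=(0,1,l)\in\nF$ has $|f(\alpha)|\le q-2$. Then $\alpha\to e$, so $e\in\nF$, and $\D_2\subset\{z_1=0\}$ contains a translate of $\{0,e,\alpha,\alpha+e\}$. Since $U_{\D_2}=M^2T^\circ$, this contradicts Lemma~\ref{lem:slab}. Hence
\begin{equation}\label{eq:star}
|f(0,1,l)|\ge q-1\quad\text{whenever }(0,1,l)\in\nF .
\end{equation}
If $b<q$, then $100\to010$ and so $|a|\ge q-1$. For a positive tile this forces $a=q-1$ and $B=-1$. But then $100\to110\to111\to011$ and $f(011)=q-2$. So $T$ is negative. If $b\ge1$, then \eqref{eq:exp} gives $100\to110\to011$ or $100\to110\to111\to011$, so $A-\eps\ge q-1$. By \eqref{eq:exp}, four families remain:
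\begin{itemize}
\item[(a)] $\eps=-1$, $A=q-1$, $b\le q-2$;
\item[(b)] $\eps=-1$, $A=q-2$, $q\le b\le2q-2$;
\item[(c)] $\eps=1$, $A=q$, $2\le b\le2q-2$;
\item[(d)] $\eps=1$, $A=q+1$, $q+2\le b\le2q-1$.
\end{itemize}
In (b) we have $110\to111$ and $0\m\m\to10\m\to210$. In (d), and in (c) with $b>q$, we have $100\to210$. In all three situations
\[
210\to221\to122\to012
\]
is a walk in $\nF$. In (c) we have $f(012)=2-q$, so \eqref{eq:star} shows that $b\le q$ there.

\emph{Step 2: a large eigenvalue.} Put $s=(q+1)/2$. In the four cases $\chi(-s)$ is at least
\[
(s-1)(s^2-s+1),\qquad (s-1)(s^2+1),\qquad (s-1)^3,\qquad s(s-2)^2+s-1,
\]
respectively. These numbers are positive, so $M$ has a real eigenvalue $\lambda$ with $|\lambda|>s$. Let $\tau$ be the linear form with $\tau\circ M=\lambda\tau$ and $\tau(e)=1$. On $\nS\subset T-T$ we have $|\tau|\le(q-1)/(|\lambda|-1)<2$. In particular $je\notin\nS$ for $|j|\ge2$.

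Call $\alpha\in\nF$ \emph{simple} if $H_1(U_{\{0,\alpha\}})=0$. Call an edge $\alpha\to\alpha'$ \emph{tight} if $|q\alpha_1'-f(\alpha)|=q-1$. In the four cases there is a tight edge to $e$ from
\begin{equation}\label{eq:four}
010,\qquad011,\qquad011,\qquad012,
\end{equation}
respectively, so $e\in\nF$. The set $U_\D=MT^\circ$ is a chain of translates of $U_{\{0,e\}}$ in which only consecutive members meet, and they meet in a translate of $T^\circ$. By the Mayer--Vietoris sequence, $e$ is simple.

\emph{Step 3: passing to a predecessor.} Let $\alpha'$ be simple and let $\alpha\to\alpha'$ with $\alpha\in\nF\setminus\Z e$. Let $\ell:\Z^3\to\Z$ be linear, onto, and zero on $\alpha$ and $e$. We claim:
\begin{itemize}
\item[($*$)] If $|\ell|\le1$ fails on $\nS$, then $\alpha\to\alpha'$ is tight. If moreover $q\ge3$ or $|\lambda\tau(\alpha')|\ge1$, then $\alpha$ is simple.
\end{itemize}
Put $I=\pi^{-1}(0)$ and $J=\pi^{-1}(\alpha')$. Then $I\cup J\subset\ker\ell$ and $H_1(U_{I\cup J})=0$. The differences between points of $J$ and of $I$ are the predecessors of $\alpha'$. A tight one occurs once, and any other occurs for two consecutive pairs. By Lemma~\ref{lem:slab}, all predecessors in $\nF$ are therefore tight. The two tight predecessors have $\tau$-values $\lambda\tau(\alpha')\pm(q-1)$, so under the additional hypothesis only $\alpha$ lies in $\nS$. Thus exactly one pair $\beta\in I$, $\gamma\in J$ has its difference in $\nF$. By Lemma~\ref{lem:face}, a set $S(x)\subset I\cup J$ that meets both $I$ and $J$ equals $\{\beta,\gamma\}$. So $U_{I\cup J}$ is the union of $U_I\cup U_J$ and $U_{\{\beta,\gamma\}}$, which meet in two disjoint translates of $T^\circ$. The Mayer--Vietoris sequence proves ($*$).

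\emph{Step 4: conclusion.} By ($*$) with $\alpha'=e$ and $\ell=z_1$, the vectors in \eqref{eq:four} are simple.

In (a) the edge $100\to010$ is not tight. So $|z_2|\le1$ on $\nS$, a contradiction.

In (d) the edge $122\to012$ is not tight. So $|2z_1-z_2|\le1$ on $\nS$, which fails for $100$.

In (c) the edge $110\to011$ is not tight. So $|z_1-z_2|\le1$ on $\nS$. But $1,1,-1,-1$ is the period of a solution.

In (b) the bound $|z_1-z_2|\le1$ also fails on $\nS$. Indeed, $122\to\m12$ if $b<2q-2$, and if $b=2q-2$ there is a solution with period $0,2,3,3,2,0,-2,-3,-3,-2$. So $111\to011$ is tight, which means that $b=2q-2$. If $q=2$, then $\chi=x^3-2x+2$, so $|\lambda|>1.7$ and $|\lambda\tau(011)|\ge|\lambda|(|\lambda|-1)>1$. Hence $111$ is simple for every $q$. But $110\to111$ is not tight, as $f(110)=q$. This contradicts ($*$).
\end{proof}

\subsection{The tile is not twisted}\label{sec:twist}

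\begin{prop}\label{prop:twist}
If $\partial T$ is a $2$-sphere, then $T$ is not twisted.
\end{prop}

\begin{proof}
Let $D$ be $\D_k$ or its complement. Suppose that $w,w'\in D$ are distinct and that $Z=(T+w)\cap(T+w')$ is nonempty and meets no other tile indexed by $D$. We claim that every path from $w$ to $w'$ in $D$ with steps in $\nS$ uses the edge $ww'$. Take a continuous real function on $T+w$ that is $1$ on $Z$ and $0$ on the intersections with the remaining tiles indexed by $D$. Extended by $0$, it defines a map $(T+D)\cup\{\infty\}\to\R/\Z$. This map lifts to $\R$, since $\check H^1$ vanishes. On each tile $T+\beta$ the lift differs from the given real function by an integer $n_\beta$. These integers agree for tiles that meet, except that $n_{w'}=n_w+1$. This proves the claim.

We know that $T$ is narrow. Suppose that it is twisted and positive, hence of type P2. The alternating sequence is a solution, so $1\m1\in\nS$. List $\Pi$ with its long pair first, as $(101,010;000,111)$. For $\eps=1$ the steps $\pi_1,\pi_{a+b+1}$ give
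\[
(110,101;000,111),\quad(011,010;000,111).
\]
For $\eps=-1$, where $2\le b\le a$, the steps $\pi_1,\pi_{a+b},\pi_a,\pi_1$ give
\[
(110,101;000,111),\quad(111,010;000,011),\quad(111,101;000,001),\quad(111,110;000,000).
\]
In both cases one further step can identify the first two points, and it keeps the others apart from them. So some $\D_k$ meets a translate of $\Pi$ exactly in its long pair $w,w'$. By Lemma~\ref{lem:nerve} the claim applies. But by Lemma~\ref{lem:stack} there is a path from $w$ to $w'$ in $\D_k$ with steps in $\nS^+\subset\nS$, a contradiction.

Now let $2\le B\le A$. Narrowness gives $b\le q$, so $A\le q$ by \eqref{eq:exp}, and $1,1,-1,-1$ is the period of a solution. Hence $1\m\m\in\nS$, and $\max_Of-\min_Of=f(1\m\m)=A+b-1\le q$. The steps $\pi_2,\pi_1$ send the long pair $100,011$ of $O$ to $011,100$, and the other four points into $\{000,001\}$. One further step can identify $000$ and $001$. So the complement of $\D_3$ meets a translate of $O$ exactly in this long pair $w,w'$, and by Lemma~\ref{lem:nerve} the claim applies. The points $\pi^3w$ and $\pi^3w'$ have the form $(*,0,1)$ and $(*,1,0)$. They are joined in $\Z^3\setminus\{0\}$ by unit steps, which belong to $\nS$ because $100\to010\to001$. As $T$ is connected, this gives a path from $w$ to $w'$ outside $\D_3$ that avoids the edge $ww'$, a contradiction.
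\end{proof}

\section{Proofs of the main results}\label{sec:5}

In Sections~\ref{sec:sphere}--\ref{sec:loops} we assume (iv). We first show that $\partial T$ is a sphere. Tameness is proved for type N2 in Section~\ref{sec:horiz} and for the other types in Sections~\ref{sec:curves} and~\ref{sec:loops}. The last two subsections finish the proofs of the theorems. We use three classical results.
\begin{itemize}
\item (Wilder~\cite{Wi1}) Let $Z\subset\R^3$ be compact. If $\R^3\setminus Z$ consists of two uniformly locally connected domains, each with boundary $Z$ and trivial first homology, then $Z$ is a $2$-sphere.
\item (Jensen~\cite{Je}) A $2$-sphere in $\R^3$ whose intersections with horizontal planes are connected is tame.
\item (Bing~\cite{Bi}) A $2$-sphere in $\R^3$ is tame if both complementary domains are $1$-ULC, {\it i.e.}, if for each $\eta>0$ all sufficiently small loops in such a domain contract in subsets of it of diameter less than $\eta$.
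\end{itemize}
From now on $D$ is $\{0\}$ or $\Z^3\setminus\{0\}$, $D^c$ is the other of these two sets, and $D_k=\pi^{-k}(D)$. Thus $U_D$ is the interior or the exterior of $T$.

\subsection{The boundary is a sphere}\label{sec:sphere}
Put $Y_k(D)=M^{-k}(X+D_k)$.

\begin{lem}\label{lem:approx}
Each $Y_k(\{0\})$ is a polyhedral ball. There are continuous maps $g_k^D:\R^3\to\R^3$ that converge uniformly to the identity and send $T+D$ into $Y_k(D)$.
\end{lem}

\begin{proof}
By the nerve theorem, $X+\D_k$ is homotopy equivalent to $K[\D_k]$. By Lemma~\ref{lem:stack}, $X+\D_{k+1}$ is homotopy equivalent to $K[\D_k]$ or, in type N2, possibly to $K'[\D_k]$. Every simplex that belongs to only one of $K$ and $K'$ lies in a translate of $O$. So adding the full simplices on the translates of $O$ to $K$ or to $K'$ gives the same complex $\hat K$. Each added simplex contains an antipodal pair and thus lies in only one translate. By Lemma~\ref{lem:trace}, $\hat K[\D_k]$ deformation retracts onto both $K[\D_k]$ and $K'[\D_k]$. By induction, $X+\D_k$ is a contractible compact polyhedral $3$-manifold. Its boundary is therefore a sphere, which by Alexander's theorem bounds a ball on each side in $\mathbb S^3$.

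Let $K^*$ be $K$ together with the full simplices on all special sets. By Lemma~\ref{lem:nerve} it contains the nerve of the tiles $T+\beta$, which is also the nerve of their $\eta$-neighborhoods for small $\eta$. A partition of unity gives a map $T+D_k\to K^*[D_k]$. By Lemma~\ref{lem:trace} there is a retraction $K^*[D_k]\to K[D_k]$ that maps the simplex on each $D_k\cap E$ into $K[D_k\cap E]$. Finally, map $K[D_k]$ into $X+D_k$ by sending the barycenter of each simplex to a common point of its prisms and extending linearly. The composition moves points by a distance bounded independently of $k$. Extend its displacement to $\R^3$ by Tietze's theorem, and conjugate by $M^k$.
\end{proof}

\begin{prop}\label{prop:sphere}
If \textup{(iv)} holds, then $\partial T$ is a $2$-sphere.
\end{prop}

\begin{proof}
Both sets $U_D$ have boundary $\partial T$. We check the other hypotheses of Wilder's theorem.

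\emph{Homology.} Add $\infty$ to $T+D$ and $Y_k(D)$ if $D$ is infinite. A map $T+D\to\mathbb S^1$ extends to a neighborhood. For large $k$ it is thus homotopic to a map that factors, via $g_k^D$, through the ball $Y_k(D)$. So $\check H^1(T+D)=0$, and $H_1(U_{D^c})=0$ by Alexander duality.

\emph{Connectedness.} By Borsuk's criterion, a compact set $Z$ does not separate two points $p,p'\notin Z$ if and only if the radial projections $Z\to\mathbb S^2$ from $p$ and $p'$ are homotopic. Hence, if $g_k^{D^c}(Z)$ does not separate $p$ from $p'$ for all large $k$, neither does $Z$. Let $p,p'\in U_D$. For large $k$ they lie in the connected set $Y_k(D)^\circ$, which misses $g_k^{D^c}(\R^3\setminus U_D)$. Taking $Z=\partial T$ shows that $U_D$ is connected.

\emph{Uniform local connectedness.} Let $\Omega$ be a closed ball of radius $r$ about $x\in\partial T$. Fix a large $j$, and let $p,p'\in U_D$ be so close to $x$ that $S(M^jp)$ and $S(M^jp')$ lie in $S(M^jx)$. For large $k$ choose $\beta,\beta'$ with $M^kp\in X+\beta$ and $M^kp'\in X+\beta'$. Their images under $\pi^{k-j}$ lie in $S(M^jx)\cap D_j$. By Lemmas~\ref{lem:nerve} and~\ref{lem:trace} these images are joined in $K[D_j]$ by at most two edges.

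Also by Lemma~\ref{lem:trace}, an edge of $K[D_i]$ can be replaced by a path in $D_i$ of at most two edges of the nerve of the stacks. So two points of $D_{i+1}$ whose images are equal or adjacent in $K$ are joined in $K[D_{i+1}]$ by at most $3q$ edges. Lifting step by step, we obtain a path from $\beta$ to $\beta'$ in $K[D_k]$. Its rescaled prisms lie within $c\sum_{i\ge j}\|M^{-i}\|$ of $x$, where $c$ depends only on $T$. We take $j$ so large that this is less than $r/2$. Then $p$ and $p'$ are joined in $Y_k(D)^\circ$ within $r/2$ of $x$. The previous paragraph with $Z=\partial\Omega\cup(\Omega\setminus U_D)$ shows that they are joined in $\Omega\cap U_D$. Compactness of $\partial T$ gives uniformity.
\end{proof}

\subsection{Horizontal sections}\label{sec:horiz}

\begin{prop}\label{prop:horiz}
If \textup{(iv)} holds and $T$ has type N2, then $\partial T$ is tame.
\end{prop}

\begin{proof}
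As $\chi$ has a negative root, $M$ has an eigenvalue $\lambda$ with $\eps\lambda>1$. Use as height the linear form $\tau$ with $\tau\circ M=\lambda\tau$ and $\tau(e)=1$. Then $\tau(100)=\eps q/\lambda>0$. The tile has a unique highest point $p=\sum_{k\ge1}\eps d_kM^{-k}e$. If $\eps=1$, all $d_k$ equal $q-1$. If $\eps=-1$, then $d_k=q-1$ for odd $k$ and $d_k=0$ for even $k$.

Put $\beta_0=0$ and $\beta_k=M\beta_{k-1}+\eps d_ke$. Then $\pi(\beta_k+\alpha)-\beta_{k-1}$ is the successor of $\alpha$ obtained by rounding $f(\alpha)/q$ up if $d_k=q-1$ and down if $d_k=0$. So a bounded walk $\cdots\to\alpha_1\to\alpha_0$ with these roundings shows that $p\in T+\alpha_0$. If $\eps=1$, then $b=1$, and rounding up gives the cycle $001\to100\to110\to011\to001$. If $\eps=-1$, rounding down and up alternately gives
\[
001\to\m00\to0\m0\to00\m\to100\to010\to001 .
\]
In both cases $p$ lies in the two higher tiles $T+001$ and $T+100$. As $T$ is centrally symmetric, its lowest point lies in $T-001$ and $T-100$.

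Let $y$ be a local maximum of $\tau$ on $T$. For large $k$ it is the highest point of every subtile $M^{-k}(T+\beta)$, $\beta\in\D_k$, that contains it. It then also lies in the higher of the two sets $M^{-k}(T+\beta\pm e)$, which therefore is not a subtile. Hence $y$ is the highest point of $M^{-k+1}(T+\pi\beta)$. Descending induction gives $y=p$. On the closed exterior $\R^3\setminus T^\circ$ there is no local maximum. Indeed, the highest point of a tile $T+\beta$ lies in two higher tiles, and one of them is not $T$.

Both $T$ and the closed exterior are locally connected, so each bounded component of their intersections with $\{\tau>c\}$ contains a local maximum. Thus both intersections are connected or empty. Since the half-space is unicoherent, the same holds for $\partial T\cap\{\tau>c\}$. Taking closures and nested intersections, we see that $\partial T\cap\{\tau\ge c\}$ is connected. By symmetry so is $\partial T\cap\{\tau\le c\}$. Since the sphere is unicoherent, $\partial T\cap\{\tau=c\}$ is connected, and Jensen's theorem applies.
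\end{proof}

\subsection{Curves on a stack}\label{sec:curves}
In this subsection and the next, $T$ has type P1, P2, or N1, so the nerve of the stacks is $K$.

Identify a stack with $Z=\Theta\times[0,q]$. It consists of $q$ \emph{slices} $\Theta\times[i,i+1]$, separated by $q-1$ horizontal \emph{cuts}. The \emph{faces} of $Z$ are its intersections with other stacks, and the faces of a slice are its intersections with other sets $X+\beta$. Each of the six vertical sides of a slice has an upper and a lower face. They meet at relative height $\frac13$ or $\frac23$, and these heights alternate around $\Theta$. Each side of $Z$ has two faces, which meet at one of these heights, called its \emph{break}.

\begin{lem}\label{lem:break}
If two consecutive sides of $Z$ have their breaks in the same slice, then no other side has its break there, and this slice is neither the first nor the last.
\end{lem}

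\begin{proof}
Modulo $q$, the breaks are $\pm(b-\eps\mu)$, $\pm(a-\eps\nu)$, and $\pm(a+b-\eps\mu-\eps\nu)$. Up to sign these numbers are
\[
b+\tfrac\eps3,\ a+\tfrac\eps3,\ a+b+\tfrac{2\eps}3\quad(T\text{ positive}),\qquad b-\tfrac\eps3,\ A-\tfrac{2\eps}3,\ b-A+\tfrac\eps3\quad(T\text{ negative}).
\]
The difference of two consecutive breaks is again a break modulo $q$. So the hypothesis forces a break $\pm\frac13$. By (iv) this happens only if $\eps=1$ and either $ab=0$ or $A=1$. The breaks are then $\pm\frac13$, $\pm(n+\frac13)$, $\pm(n+\frac23)$, with $n=a+b$. By \eqref{eq:const} we have $1\le n\le q/2-1$, and the assertion follows.
\end{proof}

A \emph{pair} on a prism consists of two disjoint, nonempty, connected unions of its faces.

\begin{lem}\label{lem:curve}
Let $(G_1,G_2)$ be a pair on $Z$, put $G=G_1\cup G_2$, and let $N$ be the union of the boundaries of the slices. Each slice $t$ that meets both $G_1$ and $G_2$ carries a pair $(G_1^t,G_2^t)$ with $G_i\cap t\subset G_i^t$, in such a way that the following holds. In $N\setminus G$, every loop of $\partial Z\setminus G$ is a product of conjugates of loops in the sets $\partial t\setminus(G_1^t\cup G_2^t)$.
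\end{lem}

\begin{proof}
One component of $\partial Z\setminus G$ is an annulus separating $G_1$ from $G_2$, and the others are disks. So it suffices to treat one loop with winding number $\pm1$ in this annulus. The slices that meet $G_i$ form an interval, so those that meet both sets form an interval $I$. If $I=\emptyset$, the boundary of a suitable cut is such a loop, and it contracts in that cut. Assume $I\neq\emptyset$.

\emph{The pairs.} Let $t\in I$. Give a side of $t$ the label $i$ if one of its two faces lies in $G_i$. No side has both labels. Consecutive sides can have different labels only if both have their break in $t$, and then the labeled faces are the two of height $\frac13$. By Lemma~\ref{lem:break} this happens at most once, and not in an end slice. A cyclic pattern $1,2,1,2$ would thus need four labeled and three unlabeled sides. There are only six sides. So, if both labels occur, the labeled sides lie in disjoint arcs $\sigma_1,\sigma_2$ of sides, where $\sigma_i$ has label $i$ at its ends and does not contain the other label. Let $G_i^t$ be the union of the sides in $\sigma_i$. Where the two arcs are adjacent, keep only the labeled faces of the two sides concerned.

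One modification is needed if $t$ contains a horizontal face of $Z$ that lies in $G$, say the top face in $G_1$. Then $G_2\cap t$ consists of lower faces. Add the top face to $G_1^t$, and keep only the lower faces in $G_2^t$. If the label $1$ does not occur, take $\sigma_1$ empty and let $\sigma_2$ consist of all six sides. In every case we obtain a pair.

\emph{The loop.} One of $G_1^t,G_2^t$ contains no horizontal face, and it meets each cut in a connected or empty set. A boundary component $J_t$ of a thin regular neighborhood of this set separates $G_1^t$ from $G_2^t$ in $\partial t$ and meets each cut in at most one chord. Orient $J_t$ with $G_1^t$ on its left.

A cut between two slices of $I$ meets both $G_1$ and $G_2$. The two curves cross it in opposite directions, along chords that separate its points in $G_1$ from those in $G_2$. So we can cancel these chords, joining their endpoints by arcs that lie in the boundary of the cut and miss $G$. A cut at an end of $I$ misses $G_1$ or $G_2$, so a chord in it can be pushed into its boundary without meeting $G$. The result is a loop $J$ in $\partial Z\setminus G$ which, in $N\setminus G$, is a product of conjugates of the $J_t$. Take an arc from $G_1$ to $G_2$ in some $\partial t$, $t\in I$, that avoids the cuts. Its intersection number with $J$ equals that with $J_t$, which is $\pm1$. So $J$ has winding number $\pm1$.
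\end{proof}

\subsection{Contracting small loops}\label{sec:loops}
The two prism tilings are regular cell complexes with the same nerve. By induction over the skeleta there is a homeomorphism $F$ of $\R^3$ with $F(X)=X+\D$ and $F(y+\beta)=F(y)+M\beta$ for $\beta\in\Z^3$. Thus $(X,F)$ is, up to normalization, a model in the sense of~\cite{CT}.

Call the sets $X_k(\beta)=F^{-k}(X+\beta)$ the prisms of \emph{level} $k$, and call their nonempty intersections \emph{cells}. Let $N_k$ be the union of the boundaries of these prisms. Since $M^{-1}F-\mathrm{id}$ is bounded, the maps $M^{-k}F^k$ converge uniformly to a map $Q$, and
\[
Q(X_k(\beta))\subset M^{-k}(T+\beta).
\]
Put $W=X+D^c$. This is the union of the $X_k(\beta)$ with $\beta\notin D_k$.

\begin{lem}\label{lem:null}
Let $t=X_k(\beta)$ with $\beta\in D_k$. Every loop in $\partial t\setminus W$ contracts in $(N_m\cap t)\setminus W$ for all large $m$.
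\end{lem}

\begin{proof}
The faces of $t$ are the vertices of a triangulated sphere, the link of $\beta$ in $K$. The set $\partial t\setminus W$ deformation retracts onto the subcomplex induced by the faces not contained in $W$. So it suffices to treat a chordless cycle of length at least $4$ in this subcomplex. The vertices on either side of such a cycle form a nonempty connected set. They define a pair $(G_1,G_2)$ on $t$ with $t\cap W\subset G_1\cup G_2$. Put $W_i=W\cap G_i$.

We claim that $Q(W_1)\cap Q(W_2)=\emptyset$. Otherwise some $S(x)$ contains $\beta$ and the indices $\gamma_1,\gamma_2\notin D_k$ of faces in $W_1$ and $W_2$. These indices are not adjacent in $K$. By Lemma~\ref{lem:nerve} they are the long pair of a special set $\{\gamma_1,\gamma_2,\beta,\gamma\}$, and $\gamma\notin D_k$ by Lemma~\ref{lem:trace}. The face of $t$ with index $\gamma$ then lies in $G_1$ or $G_2$ and meets both, which is impossible.

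Hence, for large $m$, no prism of level $m$ meets both $W_1$ and $W_2$. We prove the following by descending induction on the level of a prism $t'\subset t$, starting at level $m$. If $(G_1',G_2')$ is a pair on $t'$ with $W_i\cap t'\subset G_i'$, then all loops in $\partial t'\setminus(G_1'\cup G_2')$ contract in $(N_m\cap t')\setminus W$. A prism of level $m$ misses $W_1$, say. The loops then contract in $\partial t'\setminus G_2'$, whose components are disks. The induction step is Lemma~\ref{lem:curve}, and the case $t'=t$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:ulc}
If \textup{(iv)} holds and $T$ has type P1, P2, or N1, then $\partial T$ is tame.
\end{prop}

\begin{proof}
We show that $U_D$ is $1$-ULC and apply Bing's theorem. We use twice the following consequence of van Kampen's theorem. If a loop in a polyhedron becomes null-homotopic after contractible polyhedra are attached, then it is a product of conjugates of loops in the attaching sets.

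Let $x\in\partial T$ and let $j$ be large. Choose a simplex of $K$ or a special set $E$ containing $S(M^jx)$. Let $V$ be the union of the $X_j(\beta)$ with $\beta\in E\cap D_j$. Then $Q(V)$ lies in a small neighborhood of $x$. By Lemma~\ref{lem:trace}, $V$ is a contractible manifold. It meets $W$ only in its boundary, so $V\setminus W$ is contractible too.

Let $\omega$ be a loop in $U_D$ so close to $x$ that $M^j\omega\subset U_{E\cap D_j}$. Indices of tiles that meet have distance at most $2$ in $K$. So, for large $k$, the loop $\omega$ is uniformly close to $Q\circ\omega'$ for a loop $\omega'$ in $N_k$, and the two are homotopic in $U_D$ along short segments. For large $k$, moreover, all prisms of level $k$ within $K$-distance $3$ of those met by $\omega'$ lie in $V\setminus W$. It remains to contract $Q\circ\omega'$ in $U_D$ near $Q(V)$.

The set $V\setminus W$ arises from $(N_k\cap V)\setminus W$ by attaching the contractible sets $t\setminus W$ along $\partial t\setminus W$, where $t\subset V$ runs through the prisms of level $k$. By Lemma~\ref{lem:null}, $\omega'$ contracts in $(N_m\cap V)\setminus W$ for some $m\ge k$. Let $N_m^*$ be the union of the cells of level $m$ in $N_m$ that miss $W$. The set $(N_m\cap V)\setminus W$ arises from $N_m^*\cap V$ by attaching the remaining edges and faces, with their points in $W$ removed. Each is attached along a proper subset of its boundary, in which all loops contract. Hence $\omega'$ contracts in $N_m^*\cap V$.

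Call a cell \emph{good} if $Q$ maps it into $U_D$. Suppose that a cell in $N_n^*$, for any level $n$, is not good, and let $\sigma$ be its set of indices. Then for some $w'\notin D_n$ the set $\sigma\cup\{w'\}$ lies in some $S(y)$ but is not a simplex of $K$. In types P1 and N1 this is impossible by Lemma~\ref{lem:nerve}, and applying $Q$ finishes the proof.

In type P2 there is then a special set $\{w,w',u,u'\}$ with long pair $w,w'$ and
\[
w\in\sigma\subset\{w,u,u'\}\subset D_n .
\]
The last inclusion holds because $\{w,u,u'\}$ is a simplex and the cell misses $W$. Call a special set \emph{critical} if $w'$ is its only point outside $D_n$. Associate with it the disk $\Delta=X_n(w)\cap(X_n(u)\cup X_n(u'))$. Every cell in $N_n^*$ that is not good is one of the two faces of such a disk, or their common edge.

By Lemma~\ref{lem:graph}(3), choose $n>m$ such that $\rho=\pi^{n-m}$ maps each set of $K$-diameter at most $4$ into some $S(y)$. Consider a critical set of level $n$ such that the interior of its disk $\Delta$ meets $N_m^*$. The cell of level $m$ indexed by $\rho\{w,u,u'\}$ then lies in $N_m^*$. As $\rho u$ and $\rho u'$ are adjacent to $\rho w'\notin D_m$, the point $\rho w$ is not. So $\rho w,\rho w'$ is the long pair of a special set $E'$, which is critical as before. By Lemma~\ref{lem:nerve}, $\rho$ maps all points within distance $2$ of $w$ into $E'$.

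Therefore any $w''\notin D_n$ with $w''-w\in R$ has $\rho w''=\rho w'$. Each element of $R\setminus\nS^+$ has only one predecessor in $R$, and this is again outside $\nS^+$. Hence $w''=w'$. It follows that $X_n(w)$ misses $W$, and that all cells of the complementary disk $\Delta'=\overline{\partial X_n(w)\setminus\Delta}$ are good.

Map each such $\Delta$ onto $\Delta'$ by a homeomorphism that fixes its boundary, and fix all other points of $N_m^*$. This defines a continuous map on $N_m^*$. Indeed, the interiors of the disks $\Delta$ are disjoint, and the third face at the middle edge of $\Delta$, namely $X_n(u)\cap X_n(u')$, meets $W$ and so is not in $N_m^*$. The map fixes $\omega'$, by the choice of $k$, and its image consists of good cells. Composing the contraction of $\omega'$ with this map and with $Q$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}
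Clearly (i) implies (ii), and (ii) implies (iii) by invariance of domain. If (iii) holds, then $T$ is narrow and not twisted by Propositions~\ref{prop:narrow} and~\ref{prop:twist}, so (iv) holds by Proposition~\ref{prop:ineq}. If (iv) holds, then $\partial T$ is a tame sphere by Propositions~\ref{prop:sphere}, \ref{prop:horiz}, and~\ref{prop:ulc}. Since $T$ is the closure of its bounded complementary domain, (i) follows.\qed

\subsection{Proof of Theorem~\ref{thm:nb}}
By Proposition~\ref{prop:ineq} and Lemma~\ref{lem:small} we have $\nS\subset R$. In types P1 and N1, Lemma~\ref{lem:stack} gives $\nS=\nS^\pm$, so there are $14$ neighbors. Under (iv), type P2 means $A\le B=-1$. Here $\nS^+\subset\nS$, the alternating sequence is a solution, and $1\m1\to01\m$. So there are $18$ neighbors.

Type N2 means $|B|\le A$ and $A\ge1$. The edges $100\to010\to001$ and $010\to\m01$, one of $100\to110$ and $10\m\to110$, and $110\to011$ show that $\nS^-\setminus\{\pm111\}\subset\nS$. If $b<A$, then $110\to\m11$. In this case $111\notin\nS$, because $f(1,1,z)\le0$ for $|z|\le1$. If $b=A$, there are solutions with periods $1$ and $1,1,-1,-1$ for $\eps=1$, and one with period $1,1,1,-1,-1,-1$ for $\eps=-1$. So both $111$ and $\m11$ are neighbors. In all cases $1\m\m$ has the successors $11\m$ and $01\m$. This gives $18$ neighbors for $b<A$ and $20$ for $b=A$.\qed

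\end{document}
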